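\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\tx}{\widetilde{x}}
\newcommand{\trho}{\widetilde{\rho}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\title{A short proof and a correction of the ergodic theorem in
Wasserstein distances for affine processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\textbf{Abstract:}
We revisit the theorem of Friesen, Jin and R\"udiger on the ergodicity of
subcritical affine processes on $\R_+^m\times\R^n$.
Existence and uniqueness of the invariant distribution under a $\log$-moment
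condition, and exponential convergence in the Wasserstein distance $W_\kappa$
under a $\kappa$-moment condition, are deduced from one first moment estimate
for a single trajectory. The proof needs no stochastic equation, comparison
principle or Lyapunov function.
The remaining part of their theorem, which concerns the logarithmic distance
$W_{\log}$, is false as stated. We disprove it and prove a corrected version.
\end{quote}

\noindent\textbf{AMS Subject Classification:} 37A25; 60J25; 60J80\\
\textbf{Keywords:} affine process; ergodicity; Wasserstein distance;
branching property; coupling

\section{Introduction and statement of the result}

\subsection{General introduction}

A Markov process is called affine if the logarithm of its characteristic
function at time $t$ is an affine function of the starting point. On the state
space $D=\R_+^m\times\R^n$ these processes were classified by Duffie,
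Filipovi\'c and Schachermayer \cite{DFS03}. They include the continuous-state
branching processes with immigration (CBI processes, $n=0$) and the processes
of Ornstein--Uhlenbeck type (OU processes, $m=0$).

Their convergence to equilibrium in Wasserstein distances is the subject of
the main theorem of Friesen, Jin and R\"udiger \cite[Theorem 1.5]{FJR20}.
The purpose of this work is to give a short proof of that theorem, as far as
it is true. Its part (a) is false, so the theorem cannot be proved as stated.
We prove all its other assertions without change, and we replace part (a) by a
correct statement. Throughout, references to \cite{FJR20} are to the arXiv
version.

\subsection{Affine processes}

Let $d=m+n>0$, $I=\{1,\dots,m\}$ and $J=\{m+1,\dots,d\}$. Points of $\R^d$ are
written as $x=(y,z)$ with $y=x_I$ and $z=x_J$, and blocks of a matrix as
$\beta_{II},\beta_{IJ}$ and so on. We use $|\cdot|$ for the Euclidean norm and
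for the operator norm. The following parameters are those of \cite{FJR20}.

\begin{Definition}\label{DEF}
The parameters $(a,\alpha,b,\beta,\nu,\mu)$, where $\alpha=(\alpha_i)_{i\in I}$
and $\mu=(\mu_i)_{i\in I}$, are admissible if:
\begin{enumerate}
\item[(i)] $a$ and $\alpha_i$ are symmetric positive semidefinite
$d\times d$-matrices. The rows and columns of $a$ with index in $I$ vanish,
and so do those of $\alpha_i$ with index in $I\setminus\{i\}$.
\item[(ii)] $\nu$ and $\mu_i$ are Borel measures on $D$ without mass at $0$, and
\[
\int_D\Big(1\wedge|\xi|^2+\sum_{k\in I}(1\wedge\xi_k)\Big)\nu(d\xi)
+\int_D\Big(|\xi|\wedge|\xi|^2+\sum_{k\in I\setminus\{i\}}\xi_k\Big)\mu_i(d\xi)
<\infty .
\]
\item[(iii)] $b\in D$, and $\beta\in\R^{d\times d}$ satisfies $\beta_{IJ}=0$ and
$\beta_{ki}\ge\int_D\xi_k\,\mu_i(d\xi)$ for distinct $i,k\in I$.
\end{enumerate}
\end{Definition}

For $u\in\mathcal U=\{u\in\mathbb C^d:\mathrm{Re}\,u_I\le0,\ \mathrm{Re}\,u_J=0\}$
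and $i\in I$ put
\begin{align*}
F(u)&=\langle u,au\rangle+\langle b,u\rangle
+\int_D\big(e^{\langle u,\xi\rangle}-1
-\1_{\{|\xi|\le1\}}\langle u_J,\xi_J\rangle\big)\nu(d\xi),\\
R_i(u)&=\langle u,\alpha_iu\rangle+(\beta^\top u)_i
+\int_D\big(e^{\langle u,\xi\rangle}-1-\langle u,\xi\rangle\big)\mu_i(d\xi).
\end{align*}
From the theory of affine processes we need only the next result. It is
\cite[Theorems 2.7 and 2.12, Lemma 9.2]{DFS03}, rewritten for the present
choice of truncation functions.

\begin{Theorem}\label{DFS}
Let $(a,\alpha,b,\beta,\nu,\mu)$ be admissible.
\begin{enumerate}
\item[(a)] There is a unique conservative Feller semigroup $(P_t)_{t\ge0}$ on $D$
with
\begin{equation}\label{AFFINE}
\int_De^{\langle u,\xi\rangle}P_t(x,d\xi)
=\exp\Big(\int_0^tF(\psi(s,u))\,ds+\langle x,\psi(t,u)\rangle\Big),
\qquad u\in\mathcal U.
\end{equation}
Here $\psi(\cdot,u)$ is the $\mathcal U$-valued solution of
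$\partial_t\psi_I=R(\psi)$, $\partial_t\psi_J=\beta_{JJ}^\top\psi_J$,
$\psi(0,u)=u$. In particular, $\psi$ does not depend on $(a,b,\nu)$.
\item[(b)] The associated c\`adl\`ag process $X=(Y,Z)$, started at any $x\in D$,
is a semimartingale. Its characteristics for the truncation function
$\xi\1_{\{|\xi|\le1\}}$ have the following densities with respect to $ds$:
\[
\overline b+\beta X_s-\sum_{i\in I}Y_{s,i}\int_{|\xi|>1}\xi\,\mu_i(d\xi),
\qquad 2a+2\sum_{i\in I}Y_{s,i}\alpha_i,
\qquad \nu+\sum_{i\in I}Y_{s,i}\mu_i,
\]
where $\overline b=b+\big(\int_{|\xi|\le1}\xi_I\,\nu(d\xi),0\big)\in D$.
\end{enumerate}
\end{Theorem}

\subsection{Ergodicity in Wasserstein distances}

Let $\cP(D)$ be the set of probability measures on $D$. For $\rho\in\cP(D)$
write $P_t\rho=\int_DP_t(x,\cdot)\rho(dx)$, and call $\rho$ invariant if
$P_t\rho=\rho$ for all $t\ge0$. The distances of \cite{FJR20} are built from
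\[
\|x\|=\1_{\{n>0\}}|y|^{1/2}+|x|,\qquad x=(y,z)\in\R^d .
\]
This function is subadditive, but in general it is not a norm.

By a \emph{gauge} we mean a continuous, concave, non-decreasing function
$g:\R_+\to\R_+$ with $g(0)=0$. Every gauge is subadditive. With
$\cH(\rho,\trho)$ denoting the set of couplings of $\rho$ and $\trho$, let
\[
W_g(\rho,\trho)=\inf_{H\in\cH(\rho,\trho)}\int g(\|x-\tx\|)\,H(dx,d\tx)
\in[0,\infty],
\]
and let $\cP_g(D)$ consist of all $\rho$ with $\int g(|x|)\rho(dx)<\infty$.
Since $|x|\le\|x\|\le1+2|x|$, for $\trho\in\cP_g(D)$ we have
$W_g(\rho,\trho)<\infty$ if and only if $\rho\in\cP_g(D)$.
We write $W_\kappa$, $\cP_\kappa(D)$ when $g(r)=r^\kappa$ with $\kappa\in(0,1]$,
and $W_{\log}$, $\cP_{\log}(D)$ when $g(r)=\log(1+r)$.
Our main result reads as follows.

\begin{Theorem}\label{MAIN}
Let $(a,\alpha,b,\beta,\nu,\mu)$ be admissible. Assume that every eigenvalue of
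$\beta$ has negative real part and that
\begin{equation}\label{LOG}
\int_{|\xi|>1}\log|\xi|\,\nu(d\xi)<\infty .
\end{equation}
Then there is exactly one invariant distribution $\pi$, and $P_t\rho\to\pi$
weakly for every $\rho\in\cP(D)$. Moreover, there are $K\ge1$ and $\delta>0$ with
the following properties.
\begin{enumerate}
\item[(a)] For all $\rho\in\cP(D)$, $H\in\cH(\rho,\pi)$ and $t\ge0$,
\begin{equation}\label{LOGTRUE}
W_{\log}(P_t\rho,\pi)\le\int\log\big(1+Ke^{-\delta t}\|x-\tx\|\big)H(dx,d\tx).
\end{equation}
In particular $W_{\log}(P_t\rho,\pi)\le KW_{\log}(\rho,\pi)$, and
$W_{\log}(P_t\rho,\pi)\to0$ whenever $W_{\log}(\rho,\pi)<\infty$. If
\begin{equation}\label{LOG2}
\int_{|\xi|>1}(\log|\xi|)^2\,\nu(d\xi)<\infty,
\end{equation}
then $\pi\in\cP_{\log}(D)$, so that the convergence holds for all
$\rho\in\cP_{\log}(D)$.
\item[(b)] If $\int_{|\xi|>1}|\xi|^\kappa\nu(d\xi)<\infty$ for some
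$\kappa\in(0,1]$, then $\pi\in\cP_\kappa(D)$ and, for all $\rho\in\cP_\kappa(D)$,
\begin{equation}\label{KAPPA}
W_\kappa(P_t\rho,\pi)\le K^\kappa e^{-\kappa\delta t}\,W_\kappa(\rho,\pi),
\qquad t\ge0 .
\end{equation}
\end{enumerate}
\end{Theorem}

The hypotheses, the existence and uniqueness of $\pi$, and part (b) are exactly
those of \cite[Theorem 1.5]{FJR20}. Part (a) of that theorem asserts, under
\eqref{LOG} alone, that $\pi\in\cP_{\log}(D)$ and that there are $K,\delta>0$ with
\begin{equation}\label{LOGFALSE}
W_{\log}(P_t\rho,\pi)\le K\min\{e^{-\delta t},W_{\log}(\rho,\pi)\}
+Ke^{-\delta t}W_{\log}(\rho,\pi)
\end{equation}
for all $\rho\in\cP_{\log}(D)$ and $t\ge0$. Both assertions are false.

\begin{Proposition}\label{FAIL}
Consider parameters satisfying the hypotheses of Theorem \ref{MAIN}.
\begin{enumerate}
\item[(i)] It can happen that $\pi\notin\cP_{\log}(D)$.
\item[(ii)] Even under \eqref{LOG2}, it can happen that
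$W_{\log}(P_t\delta_0,\pi)$ decays no faster than a power of $t$.
\item[(iii)] Whenever $\pi\in\cP_{\log}(D)$, there are no $K,\delta>0$ for which
\eqref{LOGFALSE} holds for all $\rho\in\cP_{\log}(D)$ and $t\ge0$.
\end{enumerate}
\end{Proposition}

By (iii), no additional assumption on the parameters can save
\eqref{LOGFALSE}. The examples for (i) and (ii) also show that \eqref{LOG2}
cannot be weakened in general, and that an exponential rate in $W_{\log}$ in
general requires a power moment of $\nu$.

\begin{Remark}\label{SALVAGE}
We have $\log(1+r)\le r^\kappa/\kappa$. Hence, in the situation of
Theorem \ref{MAIN}(b),
\[
W_{\log}(P_t\rho,\pi)\le\min\big\{\kappa^{-1}K^\kappa e^{-\kappa\delta t}
W_\kappa(\rho,\pi),\ KW_{\log}(\rho,\pi)\big\}.
\]
This is an estimate of the form \eqref{LOGFALSE} for $\rho\in\cP_\kappa(D)$, with
a constant that depends on the $\kappa$-moment of $\rho$.
\end{Remark}

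\subsection{Comparison with related works}

Consider first \emph{OU processes}. Their weak convergence under \eqref{LOG} is
due to Sato and Yamazato \cite{SY84}. The loss of one power of the logarithm
between $\nu$ and $\pi$ is familiar from the theory of selfdecomposable laws,
cf.\ \cite{J83}.

Consider next \emph{CBI processes} and their measure-valued versions.
Wasserstein estimates were obtained by Friesen \cite{F19} and by Li
\cite{L21}. The coupling in Section 4 is Li's \cite[Theorems 2.2 and 4.1]{L21}.
We observe that it also works for the real-valued coordinates. The description of
immigration by a Poisson random measure, used in Section 5, is classical for
branching processes, see \cite{L11}.

For \emph{general affine processes}, Jin, Kremer and R\"udiger \cite{JKR20}
proved weak convergence by means of a Lyapunov function and a stability analysis
of the equation for $\psi$. The proof in \cite{FJR20} realizes the process as
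the strong solution of a stochastic equation. It then uses pathwise uniqueness, a
comparison principle for multi-type CBI processes, two Lyapunov estimates,
Kantorovich duality and the completeness of Wasserstein spaces. Couplings of
two-dimensional models are studied in \cite{BW23,CL23}.

We use none of these tools, but we keep two ideas. One is the separation of the
immigration by a convolution, as in \cite{JKR20,FJR20}. The other is variation of
constants with an $L^2$-bound for the small jumps and an $L^1$-bound for the
large ones. In \cite[Proposition 6.1]{FJR20} this is applied to the difference of
two solutions driven by the same noise, which is the reason for the stochastic
equation and the comparison principle. Here it is applied to one trajectory,
for which Theorem \ref{DFS} is enough.

\subsection{Main idea of proof and structure of the work}

Section 2 contains the counterexamples. Theorem \ref{MAIN} is proved
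independently of them, in three steps.

\textbf{Step 1.} Without immigration, $\E\|X_t\|$ decays exponentially. With
immigration by small jumps only, $\E|X_t|$ stays bounded. One computation gives
both facts (Section 3).

\textbf{Step 2.} The laws $P_t(x,\cdot)$ and $P_t(\tx,\cdot)$ have the common
convolution factor $P_t(x\wedge\tx,\cdot)$. The two remaining factors have no
immigration, so they are small by Step 1. This gives a contraction estimate for
all gauges at once (Section 4).

\textbf{Step 3.} Each large immigration jump starts an independent process
without immigration. By Step 1 their contributions are summable. This yields
$\pi$ and its moments (Section 5).

The appendix contains the proof of Proposition \ref{FAIL}(iii).

\section{Examples}

In both examples $D=\R_+$, $\beta=-1$, and $a,\alpha,b,\mu$ vanish.

\subsection{Deterministic decay}

Let $\nu=0$. Then $P_t\delta_x=\delta_{e^{-t}x}$ and $\pi=\delta_0$. For
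$\rho=\delta_x$ with $x=e^t$, estimate \eqref{LOGFALSE} would give
\[
\log2\le Ke^{-\delta t}\big(1+\log(1+e^t)\big),
\]
which is false for large $t$. The error in \cite{FJR20} lies in the inequality
\[
\log(1+pq)\le C\min\{\log(1+p),\log(1+q)\}+C\log(1+p)\log(1+q)
\]
of its Section 8.3. This inequality fails for $q=1/p$ and $p\to0$.

\subsection{Immigration with logarithmic tails}

Let $\nu$ be a finite measure on $(1,\infty)$ satisfying \eqref{LOG}, and let
$(s_j,\xi_j)$ be the atoms of a Poisson random measure on $\R_+\times(1,\infty)$
with intensity $ds\,\nu(d\xi)$. By \eqref{AFFINE}, $P_t\delta_0$ is the law of
$S_t=\sum_{s_j\le t}e^{-s_j}\xi_j$. By Theorem \ref{MAIN}, the increasing limit
$S_\infty$ is finite and has law $\pi$. For $r\ge0$ put
\[
h(r)=\int_r^\infty\nu((e^s,\infty))\,ds=\int(\log\xi-r)^+\nu(d\xi)
\le h(0)<\infty .
\]
The number of $j$ with $e^{-s_j}\xi_j>e^r$ is Poisson distributed with mean
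$h(r)$. So is the number of $j$ with $s_j>r$ and $e^{-s_j}\xi_j>1$. Therefore
\begin{equation}\label{TAILS}
\min\{\P(S_\infty>e^r),\ \P(S_\infty-S_r>1)\}\ge1-e^{-h(r)}\ge e^{-h(0)}h(r).
\end{equation}
Integration over $r$ gives
\[
\E\log^+S_\infty\ge\tfrac12e^{-h(0)}\int(\log\xi)^2\nu(d\xi).
\]
Hence, in this example, $\pi\in\cP_{\log}(D)$ if and only if \eqref{LOG2} holds.

Next, $|e^{-x}-e^{-\tx}|\le1-e^{-|x-\tx|}\le\log(1+|x-\tx|)$ on $\R_+$.
Since $S_t$ and $S_\infty-S_t$ are independent, \eqref{TAILS} gives
\begin{equation}\label{SLOW}
W_{\log}(P_t\delta_0,\pi)\ge\E e^{-S_t}-\E e^{-S_\infty}
=\E\big(e^{-S_t}\big)\,\E\big(1-e^{-(S_\infty-S_t)}\big)\ge c\,h(t),
\end{equation}
where $c=(1-e^{-1})e^{-h(0)}\E e^{-S_\infty}>0$.

\begin{proof}[Proof of Proposition \ref{FAIL}(i) and (ii)]
Take $\nu((e^s,\infty))=(1+s)^{-p}$ for $s\ge0$, so that
$h(t)=(1+t)^{1-p}/(p-1)$. For $p=2$ condition \eqref{LOG} holds and \eqref{LOG2}
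fails, which gives (i). For $p=3$ condition \eqref{LOG2} holds, and \eqref{SLOW}
gives (ii).
\end{proof}

More generally,
$\kappa^2\int_0^\infty e^{\kappa r}h(r)\,dr
=\int(\xi^\kappa-1-\kappa\log\xi)\,\nu(d\xi)$.
By \eqref{SLOW} and Remark \ref{SALVAGE}, the distance
$W_{\log}(P_t\delta_0,\pi)$ in this example decays exponentially if and only if
$\nu$ has a finite moment of some order $\kappa>0$.

\section{First moments of affine processes}

From now on the hypotheses of Theorem \ref{MAIN} are in force. We fix $\delta>0$
such that $|e^{t\beta}|\le Ce^{-2\delta t}$ for $t\ge0$. Here and below $C$
denotes finite constants which depend only on the parameters and on $\delta$.

Let $\widehat\nu$ be the restriction of $\nu$ to $\{|\xi|\le1\}$. For
$\theta\in\{0,1\}$ consider the admissible parameters
\begin{equation}\label{THETA}
(\theta a,\alpha,\theta b,\beta,\theta\widehat\nu,\mu).
\end{equation}
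Denote their semigroup by $Q_t$ if $\theta=0$ and by $\widehat P_t$ if
$\theta=1$. The semigroups $P_t$, $\widehat P_t$ and $Q_t$ have the same
function $\psi$, and $F=0$ for $Q_t$.

\begin{Proposition}\label{MOMENT}
There is $K_0\ge1$ such that, for all $t\ge0$ and $x\in D$,
\[
\int_D\|\xi\|\,Q_t(x,d\xi)\le K_0e^{-\delta t}\|x\|,
\qquad
\int_D|\xi|\,\widehat P_t(0,d\xi)\le K_0 .
\]
Moreover, $Q_t(x,\cdot)$ has mean $e^{t\beta}x$.
\end{Proposition}

\begin{proof}
Let $X=(Y,Z)$ have the parameters \eqref{THETA} and start at $x=(y,z)$. By
Theorem \ref{DFS}(b) and the canonical representation of semimartingales
\cite[Theorem II.2.34]{JS03},
\[
X_t=x+\int_0^t(\theta\overline b+\beta X_s)\,ds+M_t+N_t .
\]
Here $M$ is the continuous martingale part plus the compensated sum of the jumps
of size at most $1$, and $N$ is the compensated sum of the larger jumps. Both are
local martingales. The characteristics and Definition \ref{DEF}(ii) show that
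\begin{equation}\label{RATES}
\sum_{k=1}^d d\langle M_k\rangle_s\le C(\theta+|Y_s|)\,ds,
\end{equation}
and that $\sum_{s\le t}|\Delta X_s|\1_{\{|\Delta X_s|>1\}}$ has a compensator with
density at most $C|Y_s|$.

Fix $t$ and put
$U_r=e^{(t-r)\beta}X_r+\theta\int_r^te^{(t-s)\beta}\overline b\,ds$ for
$r\in[0,t]$. Then $U_t=X_t$, and integration by parts gives
\begin{equation}\label{VOC}
U_r=e^{t\beta}x+\theta\int_0^te^{s\beta}\overline b\,ds
+\int_0^re^{(t-s)\beta}dM_s+\int_0^re^{(t-s)\beta}dN_s .
\end{equation}
Since $\beta_{IJ}=0$, we have $(e^{s\beta}v)_I=e^{s\beta_{II}}v_I$ for $v\in\R^d$.
The matrix $e^{s\beta_{II}}$ has non-negative entries, because the off-diagonal
entries of $\beta_{II}$ are non-negative. Thus, for $i\in I$, the coordinate
$(U_{r,i})_{r\le t}$ is a non-negative local martingale and hence a
supermartingale. It follows that
\begin{equation}\label{Y}
\E|Y_t|\le\sum_{i\in I}\E U_{t,i}\le\sum_{i\in I}U_{0,i}
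\le C\big(\theta+e^{-2\delta t}|y|\big),\qquad t\ge0 .
\end{equation}
We insert this into the It\^o isometry for $M$, using \eqref{RATES}, and into the
bound by the expected total variation for $N$:
\begin{align*}
\E\Big|\int_0^te^{(t-s)\beta}dM_s\Big|^2
&\le C\int_0^te^{-4\delta(t-s)}\big(\theta+e^{-2\delta s}|y|\big)ds
\le C\big(\theta+e^{-2\delta t}|y|\big),\\
\E\Big|\int_0^te^{(t-s)\beta}dN_s\Big|
&\le C\int_0^te^{-2\delta(t-s)}\big(\theta+e^{-2\delta s}|y|\big)ds
\le C\big(\theta+e^{-\delta t}|y|\big).
\end{align*}
Now \eqref{VOC} with $r=t$ yields
\begin{equation}\label{X}
\E|X_t|\le C\theta+Ce^{-\delta t}\big(|x|+|y|^{1/2}\big).
\end{equation}
For $\theta=1$ and $x=0$ this is the second estimate of the proposition.

Let $\theta=0$. If $n=0$, then $\|X_t\|=|Y_t|$ and the first estimate follows from
\eqref{Y}. If $n>0$, it follows from \eqref{X} and
$\E|Y_t|^{1/2}\le(\E|Y_t|)^{1/2}\le Ce^{-\delta t}|y|^{1/2}$.
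Finally, the two stochastic integrals in \eqref{VOC} have integrable quadratic
variation and integrable total variation, respectively. So they are martingales,
and $\E X_t=e^{t\beta}x$.
\end{proof}

\section{Contraction estimate for the transition semigroup}

Put $K=2K_0$. Formula \eqref{AFFINE} implies the branching property
\begin{equation}\label{BRANCH}
P_t(w+v,\cdot)=P_t(w,\cdot)*Q_t(v,\cdot),\qquad w,v\in D .
\end{equation}

\begin{Proposition}\label{CONTRACTION}
For every gauge $g$, all $\rho,\trho\in\cP(D)$ and all $H\in\cH(\rho,\trho)$,
\[
W_g(P_t\rho,P_t\trho)\le\int g\big(Ke^{-\delta t}\|x-\tx\|\big)H(dx,d\tx),
\qquad t\ge0 .
\]
\end{Proposition}

\begin{proof}
For $x,\tx\in D$ let $w=x\wedge\tx$ be the minimum in each of the $d$ coordinates.
Then $w$, $x-w$ and $\tx-w$ lie in $D$, and both $\|x-w\|$ and $\|\tx-w\|$ are at
most $\|x-\tx\|$. Take independent random variables $\zeta,\eta,\widetilde\eta$
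with laws $P_t(w,\cdot)$, $Q_t(x-w,\cdot)$ and $Q_t(\tx-w,\cdot)$. By
\eqref{BRANCH}, the pair $(\zeta+\eta,\zeta+\widetilde\eta)$ is a coupling of
$P_t(x,\cdot)$ and $P_t(\tx,\cdot)$. Jensen's inequality and
Proposition \ref{MOMENT} give
\[
\E\,g(\|\eta-\widetilde\eta\|)\le g\big(\E\|\eta\|+\E\|\widetilde\eta\|\big)
\le g\big(Ke^{-\delta t}\|x-\tx\|\big).
\]
The law of this pair depends measurably on $(x,\tx)$. Integrating it against $H$
produces a coupling of $P_t\rho$ and $P_t\trho$ with the required cost.
\end{proof}

\section{Proof of Theorem \ref{MAIN}}

\subsection{The invariant distribution and its moments}

For a gauge $g$ let $G(r)=\int_0^rg(v)\,dv/v$. We need three cases, in each of
which $r\ge1$:
\begin{equation}\label{GAUGES}
\begin{array}{lll}
g(r)=1\wedge r&\text{gives}&G(r)=1+\log r,\\[2pt]
g(r)=\log(1+r)&\text{gives}&G(r)\le1+\log r\cdot\log(1+r),\\[2pt]
g(r)=r^\kappa&\text{gives}&G(r)=r^\kappa/\kappa .
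\end{array}
\end{equation}

\begin{Proposition}\label{EXISTENCE}
There is an invariant distribution $\pi$ such that, for every gauge $g$,
\begin{equation}\label{PIMOMENT}
\int_Dg(|x|)\,\pi(dx)\le g(K_0)+\frac1\delta\int_{|\xi|>1}G(K|\xi|)\,\nu(d\xi).
\end{equation}
\end{Proposition}

\begin{proof}
Let $(s_j,\eta_j)$ be the atoms of a Poisson random measure on $\R_+\times D$ with
intensity $ds\int_{|\xi|>1}Q_s(\xi,d\eta)\,\nu(d\xi)$. The sum
$S_t=\sum_{s_j\le t}\eta_j$ has finitely many terms, and
\[
\E e^{\langle u,S_t\rangle}
=\exp\Big(\int_0^t\int_{|\xi|>1}\big(e^{\langle\xi,\psi(s,u)\rangle}-1\big)
\nu(d\xi)\,ds\Big),\qquad u\in\mathcal U .
\]
This is precisely the contribution of $\nu-\widehat\nu$ to \eqref{AFFINE}. Hence
$P_t(0,\cdot)$ is the law of $V_t+S_t$, where $V_t$ is independent of $S_t$ and has
law $\widehat P_t(0,\cdot)$. By Proposition \ref{MOMENT},
\begin{equation}\label{DOM}
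|V_t+S_t|\le|V_t|+\sum_j|\eta_j|,\qquad\E|V_t|\le K_0 .
\end{equation}
For $|\xi|>1$ we have $\|\xi\|\le2|\xi|$. So Jensen's inequality and
Proposition \ref{MOMENT} give
\begin{equation}\label{SUM}
\E\sum_jg(|\eta_j|)
\le\int_{|\xi|>1}\int_0^\infty g\big(Ke^{-\delta s}|\xi|\big)ds\,\nu(d\xi)
=\frac1\delta\int_{|\xi|>1}G(K|\xi|)\,\nu(d\xi).
\end{equation}
For $g(r)=1\wedge r$ the right-hand side is finite by \eqref{LOG}. Therefore
$\sum_j|\eta_j|<\infty$ almost surely, and \eqref{DOM} shows that
$(P_t(0,\cdot))_{t\ge0}$ is tight.

By \eqref{AFFINE} and L\'evy's continuity theorem, $P_t$ preserves the bounded
continuous functions. The Krylov--Bogoliubov theorem \cite[Theorem 3.1.1]{DZ96}
then says that every weak limit point of $T^{-1}\int_0^TP_t(0,\cdot)\,dt$, as
$T\to\infty$, is invariant. By tightness such a limit point $\pi$ exists.

By \eqref{DOM}, \eqref{SUM}, subadditivity and Jensen's inequality, the bound
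\eqref{PIMOMENT} holds with $P_t(0,\cdot)$ in place of $\pi$, for every $t$. It
passes to the time averages and then to $\pi$, because $g$ is continuous and
non-negative.
\end{proof}

\subsection{The Wasserstein estimates}

Let $\pi$ be as in Proposition \ref{EXISTENCE}. We apply
Proposition \ref{CONTRACTION} with $\trho=\pi=P_t\pi$ to the three gauges in
\eqref{GAUGES}.

For $g(r)=1\wedge r$ and $H=\rho\otimes\pi$, dominated convergence gives
$W_g(P_t\rho,\pi)\to0$ for every $\rho\in\cP(D)$. So the integrals of all bounded
Lipschitz functions converge, that is, $P_t\rho\to\pi$ weakly. In particular,
every invariant $\rho$ equals $\pi$.

For $g(r)=\log(1+r)$ we obtain \eqref{LOGTRUE}. Its integrand tends to zero as
$t\to\infty$ and is at most $K\log(1+\|x-\tx\|)$. Taking the infimum over $H$ gives
$W_{\log}(P_t\rho,\pi)\le KW_{\log}(\rho,\pi)$. If some $H$ has finite cost,
dominated convergence gives $W_{\log}(P_t\rho,\pi)\to0$. Under \eqref{LOG2} the
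right-hand side of \eqref{PIMOMENT} is finite, so $\pi\in\cP_{\log}(D)$. This
proves (a).

For $g(r)=r^\kappa$, the infimum over $H$ gives \eqref{KAPPA}. Under the hypothesis
of (b) the right-hand side of \eqref{PIMOMENT} is finite, so
$\pi\in\cP_\kappa(D)$. This proves (b) and completes the proof of
Theorem \ref{MAIN}.\qed

\section{Appendix: proof of Proposition \ref{FAIL}(iii)}

Suppose that $\pi\in\cP_{\log}(D)$ and that \eqref{LOGFALSE} holds with some
constants $K',\delta'>0$. Fix $x\in D\setminus\{0\}$ and $t$ with
$K'e^{-\delta't}<1$. By \eqref{BRANCH}, for $k\in\mathbb N$ the measure
$P_t\delta_{kx}$ is the law of $T_k=\zeta+\eta_1+\dots+\eta_k$, where the summands
are independent, $\zeta$ has law $P_t(0,\cdot)$ and each $\eta_j$ has law
$Q_t(x,\cdot)$. By Proposition \ref{MOMENT} and the law of large numbers,
$T_k/k\to e^{t\beta}x\ne0$ almost surely. Hence $\log(1+|T_k|)/\log k\to1$ almost
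surely. Subadditivity gives
\begin{align*}
W_{\log}(P_t\delta_{kx},\pi)&\ge\E\log(1+|T_k|)-\int_D\log(1+|\tx|)\,\pi(d\tx),\\
W_{\log}(\delta_{kx},\pi)&\le\log(1+k\|x\|)+\int_D\log(1+\|\tx\|)\,\pi(d\tx).
\end{align*}
Insert these bounds into \eqref{LOGFALSE} with $\rho=\delta_{kx}$, divide by
$\log k$ and let $k\to\infty$. Fatou's lemma yields $1\le K'e^{-\delta't}$, a
contradiction.\qed

\end{document}
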